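\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{theorem}{\bf Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mb}{\mathbf}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Wd}{\mathsf{W}_2}
\newcommand{\RA}{R_{\mathrm{AN}}}

\begin{document}
\title{On the Exact Ergodic Secrecy Capacity of MISO Wiretap Channels with a Rayleigh Fading Eavesdropper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Gaussian multiple-input single-output (MISO) wiretap channel in which the transmitter has $n_T$ antennas and knows the legitimate channel. The eavesdropper has $n_E<n_T$ antennas and an i.i.d.\ Rayleigh block-fading channel, of which the transmitter knows only the distribution. Existing results for this model give rates achievable with Gaussian signals, and upper bounds that do not meet them. This paper gives a matching converse. We show that at every signal-to-noise ratio $\rho$ above a finite threshold, the ergodic secrecy capacity for long coherence times is achieved exactly by beamforming to the legitimate receiver while sending white Gaussian artificial noise in its null space. We also show that for every fixed coherence time, including fast fading, the usual Gaussian artificial noise rate is strictly below capacity, by an amount $\rho^{-(n_T-n_E)+o(1)}$. The converse covers all input distributions and prefix channels. It rests on a dimension-free stability inequality for artificial noise and on an optimal transport estimate for the fading states in which the eavesdropper is about as strong as the receiver.
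\end{abstract}

\section{Introduction}

Physical layer security seeks to protect a message by means of the channel itself. Wyner \cite{Wyner} found the secrecy capacity of the degraded wiretap channel. Csisz\'ar and K\"orner \cite{CK} treated the general channel, at the price of an optimization over an auxiliary variable and a prefix channel. For the Gaussian MISO channel this optimization has been solved when the transmitter knows both channels \cite{KW}. A passive eavesdropper, however, does not report its channel, and the transmitter can be expected to know only its statistics.

For a known legitimate channel and a Rayleigh fading eavesdropper, Shafiee and Ulukus \cite{SU} optimized Gaussian inputs without prefixing. Li and Petropulu \cite{LP} extended their work to correlated antennas, and showed that the best such input is beamforming and that its rate saturates as the signal-to-noise ratio (SNR) grows. The artificial noise (AN) scheme of Goel and Negi \cite{GN} avoids the saturation by jamming the null space of the legitimate channel. Its power allocation and covariance were optimized in \cite{ZM,LLLS}. All of these are achievability results.

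Much less is known about converses. Khisti and Wornell \cite{KW} showed that AN loses at most $\log n_T$ at high SNR on a fixed channel. For fading channels they gave upper and lower bounds which in general do not coincide. Gopala, Lai and El Gamal \cite{GLE} found the ergodic secrecy capacity for long coherence times when the transmitter has one antenna. Gaussian inputs without prefixing are optimal when the two channels are suitably ordered \cite{LL,Leroy}, which is not the case here. To our knowledge, it has remained open whether AN achieves the capacity of this fading channel at any finite SNR.

In this paper we settle the question for an i.i.d.\ Rayleigh eavesdropper with fewer antennas than the transmitter, at all SNRs above a finite threshold. The contributions are as follows.
\begin{itemize}
\item We find the exact ergodic secrecy capacity for long coherence times, and show that null-space Gaussian AN achieves it (Theorem \ref{th:main}). This is the multi-antenna counterpart of the formula of \cite{GLE}.
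\item We show that the same formula is an upper bound for every coherence time, with an SNR threshold that does not depend on the coherence time.
\item For every fixed coherence time, including the fast fading model of \cite{SU,LP}, we show that the Gaussian AN rate is strictly suboptimal, and we find the exact exponent of its gap to capacity (Theorem \ref{th:fixed}).
\end{itemize}

The converse cannot be proved one fading state at a time. With positive probability the eavesdropper is about as strong as the receiver, and in those states a transmitter does gain by departing from the AN scheme. We show that the total gain is at most a vanishing multiple of the loss that the same departure causes in the other states.

Several ideas are borrowed. Talagrand's inequality was used to replace interference by Gaussian noise by Polyanskiy and Wu \cite{PW}. Our Brownian bridge is the F\"ollmer process used for entropy inequalities by Lehec \cite{Lehec}, and its intermediate points serve as auxiliary receivers in the sense of \cite{GoN}. That non-Gaussian inputs can help against a fast fading eavesdropper was observed in \cite{LYT}, and perturbations of Gaussian inputs were studied in \cite{AZ}.

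The model is given in \S\ref{sec:model} and the AN rates in \S\ref{sec:rates}. The capacity theorem is stated in \S\ref{sec:cap}, and its converse is proved in \S\ref{sec:conv}. Fixed coherence times are treated in \S\ref{sec:fixed}, and \S\ref{sec:end} concludes. The longer proofs are placed in the Appendices.

\subsection{Notation}

Bold symbols are vectors and matrices across antennas, and $\dagger$ is the conjugate transpose. Italic capitals such as $A,W,Z$ are random vectors in $\mathbb{C}^T$, indexed by time. We write $\langle\cdot,\cdot\rangle$ for the real inner product, $\|\cdot\|$ for the Euclidean or Frobenius norm, and $[x]^\pm=\max\{\pm x,0\}$. Logarithms are natural.

We put $\gamma_t=\mathcal{CN}(0,t\mb I_T)$. Each occurrence of $N_t$ denotes a $\gamma_t$ vector independent of the variables already defined. The divergence from $\gamma_t$ is
\begin{equation}\label{eq:D}
D_t(W|U)=\E\, D(P_{W|U}\|\gamma_t)=T\log(\pi t)+\frac{\E\|W\|^2}{t}-h(W|U),
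\end{equation}
and $D_t(W)$ is its unconditional version. $\Wd^2$ is the least mean squared distance over all couplings of two laws. $\E_H$ averages over the fading, and other expectations are taken with the fading fixed. The letters $c$ and $K$ denote positive constants that depend only on $n_T$, $n_E$ and the fading variance $\alpha$. They never depend on $T$, on the SNR or on the input.

\section{System Model and Problem Statement}\label{sec:model}

The legitimate receiver and the eavesdropper observe
\begin{equation}
y_R=\mb h_R^\dagger\mb x+n_R,\qquad \mb y_E=\mb H_E\mb x+\mb n_E .
\end{equation}
The noises are white, circularly symmetric Gaussian, and of unit variance. The average power of $\mb x\in\mathbb{C}^{n_T}$ is at most $\rho$. The vector $\mb h_R\neq0$ is fixed and known to all terminals.

The $n_E\times n_T$ matrix $\mb H_E$ has i.i.d.\ $\mathcal{CN}(0,\alpha)$ entries. It stays constant for $T$ channel uses and is drawn independently for each block. Only the eavesdropper knows its realization. Codewords span many blocks, and $T=1$ is fast fading. Throughout,
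\begin{equation}
k\triangleq n_T-n_E\ge1,\qquad n_E\ge 1 .
\end{equation}

By rescaling $\rho$ and $\alpha$ and rotating the input, we may take $\mb h_R$ to be the first unit vector. Write $\mb H_E=[\mb a,\mb B]$, where $\mb a$ is the first column. The input $X$ over one block consists of a first row $A\in\mathbb{C}^T$ and the remaining rows $\mb S$. The receiver sees $Y=A+N_1$, and the eavesdropper sees $\mb Y_E=\mb aA+\mb B\mb S+\mb N_E$.

For a Markov chain $V\to X\to(Y,\mb Y_E)$ with $(V,X)$ independent of $\mb H_E$, let
\begin{equation}
\cI(V,X)=I(V;Y)-I(V;\mb Y_E|\mb H_E).
\end{equation}
The blocks form a memoryless wiretap channel with a cost constraint. Its secrecy capacity per channel use, $C_s^{(T)}(\rho)$, is the upper concave envelope in $\rho$ of
\begin{equation}\label{eq:CK}
\frac1T\sup\big\{\cI(V,X):\E\|X\|^2\le T\rho\big\},
\end{equation}
see \cite{CK,BL,Sree}. The problem is to evaluate $C_s^{(T)}(\rho)$ and its limit as $T\to\infty$.

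\section{Calculation of the Artificial Noise Rates}\label{sec:rates}

The AN scheme gives power $q$ to $A$ and fills $\mb S$ with independent $\mathcal{CN}(0,p)$ entries, where $q+(n_T-1)p=\rho$. Define
\begin{equation}
\mb R=\mb I+p\mb B\mb B^\dagger,\qquad v=\frac1{\mb a^\dagger\mb R^{-1}\mb a},\qquad \mb w=v\mb R^{-1}\mb a .
\end{equation}
For $p>0$ and for \emph{any} input, the eavesdropper can form
\begin{equation}\label{eq:Z}
Z=\mb w^\dagger\mb Y_E=A+W,\qquad W=\sqrt v\,\big(\sqrt{1-\sigma}\,S_\theta+N_\sigma\big),
\end{equation}
where $\sigma=\|\mb w\|^2/v$, $\theta=\mb B^\dagger\mb w/\|\mb B^\dagger\mb w\|$ and $S_\theta=\theta^\dagger\mb S/\sqrt p$.

Under the AN scheme, $Z$ is sufficient for $A$ and $W\sim\gamma_v$. Thus $v$ is the eavesdropper's effective noise level, and $\sigma$ is the thermal fraction of that noise. Let
\begin{equation}
r(q,v)=\log(1+q)-\log(1+q/v),
\end{equation}
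which for $q>0$ is positive exactly when $v>1$. The two AN rates are
\begin{equation}\label{eq:rates}
\RA(\rho)=\max\ \E_H\, r(q,v),\qquad \RA^+(\rho)=\max\ \E_H[r(q,v)]^+ ,
\end{equation}
where both maxima are over $q,p\ge0$ with $q+(n_T-1)p=\rho$. The first is the familiar rate of a Gaussian input with AN \cite{GN,ZM,LLLS}.

\begin{lemma}\label{lem:basic}
Let $v_1=v\|\mb a\|^2$.
\begin{enumerate}
\item $\theta$ is uniform on the unit sphere and independent of $(\mb a,\mb B\mb B^\dagger)$. The variables $\theta,\sigma,v_1$ depend only on $\mb B$ and $\mb a/\|\mb a\|$. Moreover $\lambda_{\min}(\mb R)\le v_1\le\lambda_{\max}(\mb R)$ and $1/v_1\le\sigma\le1/\lambda_{\min}(\mb R)$.
\item $\Pr\{v\le x\}\le K(x/p)^k$ for all $x>0$.
\item For large $\rho$, every maximizer of either problem in (\ref{eq:rates}) has $q,p\ge c\rho$.
\end{enumerate}
\end{lemma}
See Appendix \ref{app:basic} for the proof.

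\section{Secrecy Capacity Under High SNR}\label{sec:cap}

\begin{theorem}\label{th:main}
There is a finite $\rho_0=\rho_0(n_T,n_E,\alpha)$ such that, for every $\rho\ge\rho_0$,
\begin{equation}
C_s^{(T)}(\rho)\le\RA^+(\rho)\quad\text{for all }T\ge1,\qquad\text{and}\qquad \lim_{T\to\infty}C_s^{(T)}(\rho)=\RA^+(\rho).
\end{equation}
\end{theorem}

For $n_E=1$ we have $\Pr\{1/v>x\}=e^{-x/\alpha}(1+px)^{1-n_T}$. The capacity for long coherence times is then
\begin{equation}
\max_{q+(n_T-1)p=\rho}\ \int_0^1\frac{q}{1+qx}\left[1-\frac{e^{-x/\alpha}}{(1+px)^{n_T-1}}\right]dx .
\end{equation}

Achievability follows \cite{GLE}. Let $V=A$ be uniform on a code of length $T$ for the receiver's channel, with power $q$, rate $\log(1+q)-o(1)$ and vanishing error probability. Let $\mb S$ be Gaussian AN. Fano's inequality gives $I(V;Y)\ge T\log(1+q)-o(T)$. In each fading state the eavesdropper's information is at most the entropy of $A$, and also at most $T\log(1+q/v)$. Hence $\cI(V,X)\ge T\,\E_H[r(q,v)]^+-o(T)$.

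\section{The Converse}\label{sec:conv}

Fix a maximizer $(q,p)$ of the second problem in (\ref{eq:rates}), with $\rho$ so large that $q\ge128$ and $p\ge1$. Let $\lambda=\partial_q\E_H[r]^+\ge0$. We prove that, for $\rho\ge\rho_0$, every $T$ and every $(V,X)$ of finite power,
\begin{equation}\label{eq:goal}
\cI(V,X)\le T\RA^+(\rho)+\lambda\big(\E\|X\|^2-T\rho\big).
\end{equation}
The right side is affine in the power, so it also bounds the concave envelope of (\ref{eq:CK}). This gives Theorem \ref{th:main}. Note that $q$ and $p$ are now only reference values, and that $(V,X)$ is arbitrary.

\subsection{Removal of the prefix channel}

Let $I_V(s)=I(A;\sqrt sA+N_1|V)$. Observe $V$ and a fresh copy of $A+N_1$, and draw $A'$ from the posterior law of $A$ given these two observations. Put
\begin{equation}
U=(V,A'),\qquad \xi=A-A',\qquad m=\tfrac12\E\|\xi\|^2 .
\end{equation}
Then $(V,A')$ has the law of $(V,A)$, and $U$ does not depend on the fading. The number $m$ is the minimum mean squared error of $A$ given the two observations. This error equals $I_V'(1)$, and $I_V'$ is nonincreasing \cite{GSV}. Together with data processing, this gives
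\begin{equation}\label{eq:S}
I_V(1)-I_V(1/2)\ge m/2,\qquad \cS(Z)\triangleq I_V(1)-I(A';Z|V)\ge0 .
\end{equation}
By the chain rule,
\begin{equation}\label{eq:chain}
I(V;Y)-I(V;Z)=I(U;A'+N_1)-I(U;Z)-\cS(Z).
\end{equation}

Let $Z_\pm=A\pm W$, which correspond to the directions $\pm\theta$. Write $\E_\pm$ for the average over the two signs. For $v>1$ put
\begin{equation}
\ell=\partial_qr\cdot\big(\E\|A\|^2-Tq\big)+\partial_vr\cdot\big(\E\|W\|^2-Tv\big),
\end{equation}
and for $v\le1$ put $\ell=0$. The \emph{deficit} of the input in the state $(\theta,\sigma,v)$ is
\begin{equation}\label{eq:F}
F=T[r(q,v)]^++\ell-\E_\pm\big[I(V;Y)-I(V;Z_\pm)\big].
\end{equation}

We have $\partial_pv=\|\mb B^\dagger\mb w\|^2=v(1-\sigma)/p$. The average of $\E\|W\|^2-Tv$ over $\theta$ is therefore $\partial_pv\cdot(\E\|\mb S\|^2/(n_T-1)-Tp)$. The maximizer is interior, so $\partial_p\E_H[r]^+=(n_T-1)\lambda$. Differentiation under $\E_H$ is allowed because the derivatives are locally bounded and $\Pr\{v=1\}=0$. It follows that $\E_H\ell=\lambda(\E\|X\|^2-T\rho)$.

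Since $Z$ is a function of the eavesdropper's observation, and $\theta$ is symmetric, (\ref{eq:goal}) will follow from
\begin{equation}\label{eq:EF}
\E_HF\ge0 .
\end{equation}

For a random vector $J$ and $t>0$ define
\begin{equation}
\cE_t(J)=D_{q+1}(A'+N_1)+D_t(J-A'|U)-D_{q+t}(J).
\end{equation}
Expand the entropies in (\ref{eq:chain}) by (\ref{eq:D}). The terms linear in $W$ cancel under $\E_\pm$, and we obtain
\begin{equation}\label{eq:Fid}
F=\E_\pm\big[\cE_v(Z_\pm)+\cS(Z_\pm)\big]-\frac{2m}v\qquad(v>1).
\end{equation}

We measure the distance of the input from the AN scheme by $m$ and by
\begin{equation}
\Psi_\theta(\kappa)=D_1\big(\sqrt{1-\kappa}\,S_\theta+N_\kappa\,\big|\,U\big),\qquad 0<\kappa\le1 .
\end{equation}
This is finite and nonincreasing in $\kappa$. We write $\Psi$ for its average over $\theta$.

\subsection{States with a weak eavesdropper}

Let $W_t=(t/v)W+\beta_t$ for $0\le t\le v$, where $\beta$ is an independent standard Brownian bridge in $\mathbb{C}^T$ on $[0,v]$. Under the AN scheme, $W_t$ is a Brownian motion. Define $d(0)=0$ and
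\begin{equation}\label{eq:d}
d(t)=D_t(W_t|U)=\Psi_\theta\big(1-t(1-\sigma)/v\big).
\end{equation}
The next lemma says that in typical states the deficit controls the distance from the AN scheme linearly, with no additive error.

\begin{lemma}\label{lem:weak}
Let $q\ge128$.
\begin{enumerate}
\item If $v\ge16$, then $F\ge m/3-2d(8)$.
\item If $v\ge3q/2$, then $F\ge0$, $\ m\le9F$, and $d(v-3q/2)\le16(v/q)F$.
\end{enumerate}
\end{lemma}
See Appendix \ref{app:weak} for the proof.

\subsection{States with a strong eavesdropper}

The function $[r]^+$ has a convex corner at $v=1$, so $F$ can be negative. A direct use of Talagrand's inequality bounds $[F]^-$ by the distance from the AN scheme divided by $|v-1|$, which is not integrable. The next lemma removes this singularity.

\begin{lemma}\label{lem:strong}
For fixed $\theta$ and $\sigma$, and $q\ge128$,
\begin{equation}
\int_0^{16}[F]^-\,dv\le\frac K{\sigma^2}\big(\Psi_\theta(\sigma/4)+m\big).
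\end{equation}
\end{lemma}
See Appendix \ref{app:strong} for the proof.

\subsection{Averaging over the fading}

Let $\cG=\E_H[F\,1\{v\ge3q/2\}]$. It is finite, and it is nonnegative by Lemma \ref{lem:weak}. We first show that for $0<\kappa\le1$,
\begin{equation}\label{eq:gain}
\Psi(\kappa)+m\le K\kappa^{-n_E-1}e^{K/(p\kappa)}\,\cG .
\end{equation}

Consider the event $\mathcal A=\{\sigma\le\kappa/2,\ 3q/\kappa\le v\le6q/\kappa\}$, which is independent of $\theta$. On $\mathcal A$, (\ref{eq:d}) gives $d(v-3q/2)\ge\Psi_\theta(\kappa)$. Lemma \ref{lem:weak} then gives $\Psi_\theta(\kappa)+m\le105F/\kappa$.

To estimate $\Pr\{\mathcal A\}$, put $L=1+2/(p\kappa)$. With probability at least $ce^{-KL}$, all eigenvalues of $\mb B\mb B^\dagger$ lie in $[L,2L]$. In that case $\sigma\le\kappa/2$ and $pL\le v_1\le3pL$. The condition on $v$ then reads $\|\mb a\|^2\in[x,2x]$, where $x=v_1\kappa/(6q)$ lies in $[c\kappa,KL]$. Since $\|\mb a\|^2$ is Gamma distributed and independent of $v_1$, this has conditional probability at least $c\kappa^{n_E}e^{-KL}$. Hence $\Pr\{\mathcal A\}\ge c\kappa^{n_E}e^{-K/(p\kappa)}$, which proves (\ref{eq:gain}).

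We now bound the negative part of $F$. For $v\ge16$, (\ref{eq:d}) and the contraction property (T2) of Appendix \ref{app:tools} give $d(8)\le16\Psi_\theta(1/2)/v$. By Lemma \ref{lem:weak} and (\ref{eq:gain}),
\begin{equation}\label{eq:loss1}
\E_H\big[[F]^-1\{v\ge16\}\big]\le K\cG\ \E_H\big[v^{-1}1\{v\ge16\}\big].
\end{equation}

For $v<16$, condition on $\mb B$ and $\mb a/\|\mb a\|$. This fixes $\theta$, $\sigma$ and $v_1\ge1$. With $x=v_1/(\alpha v)$, the conditional density of $v=v_1/\|\mb a\|^2$ is
\begin{equation}
\frac{\alpha\,x^{n_E+1}e^{-x}}{v_1\,(n_E-1)!}\le Ke^{-v_1/(32\alpha)}\qquad(v<16).
\end{equation}
Apply Lemma \ref{lem:strong}, average over $\theta$, and use (\ref{eq:gain}) with $\kappa=\sigma/4\ge1/(4v_1)$. This gives
\begin{equation}\label{eq:loss2}
\E_H\big[[F]^-1\{v<16\}\big]\le K\cG\ \E_H\Big[v_1^{\,n_E+3}\exp\Big(-\frac{v_1}{32\alpha}+\frac{Kv_1}p\Big)\Big].
\end{equation}

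As $\rho\to\infty$ we have $p\to\infty$. Since $n_E<n_T$, the matrix $\mb B\mb B^\dagger$ is almost surely nonsingular, so $v_1$ and $v$ tend to infinity almost surely. By bounded convergence, the expectations on the right of (\ref{eq:loss1}) and (\ref{eq:loss2}) tend to zero. They depend neither on $T$ nor on the input. Hence there is a $\rho_0$ beyond which $\E_H[F]^-\le\cG$, and then $\E_HF\ge0$. This proves (\ref{eq:EF}) and Theorem \ref{th:main}.

\section{Fixed Coherence Time}\label{sec:fixed}

\begin{theorem}\label{th:fixed}
For all sufficiently large $\rho$ and all $T\ge1$,
\begin{equation}
\rho^{-k}e^{-K\sqrt{\log\rho}}\ \le\ C_s^{(T)}(\rho)-\RA(\rho)\ \le\ K\rho^{-k} .
\end{equation}
In particular, under fast fading $C_s^{(1)}(\rho)=\RA(\rho)+\rho^{-(n_T-n_E)+o(1)}$.
\end{theorem}

For the upper bound, note that $[r]^-\le[\log(1/v)]^+$. At the maximizer of the second problem in (\ref{eq:rates}), Lemma \ref{lem:basic} gives
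\begin{equation}
\RA^+-\RA\le\E_H[r]^-\le\int_0^1\Pr\{v\le x\}\frac{dx}x\le K\rho^{-k}.
\end{equation}
Theorem \ref{th:main} then applies. The lower bound is proved in Appendix \ref{app:fixed}. It adds to the input density a ripple that is too fine for the receiver to resolve, and that reduces the leakage in the rare states where the eavesdropper can resolve it.

\noindent{\em Remark}: The fading law enters the proofs only through its invariance under unitary maps that fix $\mb h_R$, and through upper and lower bounds on expectations of nonnegative functions. Both theorems therefore hold for any law with this invariance whose density lies between positive multiples of two i.i.d.\ Rayleigh densities, with constants depending on that law. This includes any nonsingular receive correlation at the eavesdropper, and positive definite transmit covariances of the form $\alpha\mb I+\alpha'\mb h_R\mb h_R^\dagger$.

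\section{Conclusion}\label{sec:end}

Above a finite SNR, null-space artificial noise achieves the ergodic secrecy capacity of the MISO wiretap channel with a Rayleigh eavesdropper and long coherence times. For a fixed coherence time, the Gaussian AN rate misses capacity by $\rho^{-(n_T-n_E)+o(1)}$. We have not optimized the threshold $\rho_0$. The proof does not cover low SNR, eavesdroppers with $n_E\ge n_T$, or general transmit correlation.

\appendices

\section{Proof of Lemma \ref{lem:basic}}\label{app:basic}

Replacing $\mb B$ by $\mb B\mb O$, with $\mb O$ a Haar unitary matrix, preserves the fading law and $(\mb a,\mb R,\mb w)$, and it rotates $\theta$. This gives the claims on $\theta$. With $\hat{\mb a}=\mb a/\|\mb a\|$ we have $1/v_1=\hat{\mb a}^\dagger\mb R^{-1}\hat{\mb a}$ and $\sigma=v_1\,\hat{\mb a}^\dagger\mb R^{-2}\hat{\mb a}$. The remaining claims of part 1 follow, using the Cauchy--Schwarz inequality for $\sigma\ge1/v_1$.

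Next, $v\ge p/(\mb a^\dagger(\mb B\mb B^\dagger)^{-1}\mb a)$. By the standard distribution of inverse Wishart quadratic forms, the right side has the law of $p\,\Gamma_k/\Gamma_{n_E}$. Here $\Gamma_k$ and $\Gamma_{n_E}$ are independent Gamma variables with the indicated shapes. This gives part 2.

Finally, $r\ge\log(\min\{q,v\}/2)$, so the choice $q=p=\rho/n_T$ gives $\E_Hr\ge\log\rho-K$. On the other hand, $[r]^+\le\log(1+q)$ and $\E_H[r]^+\le\E_H[\log v]^+\le\log(1+p)+K$. Part 3 follows.

\section{Auxiliary Inequalities}\label{app:tools}

All random vectors below have finite second moments.

\begin{itemize}
\item[(T1)] {\em Talagrand's inequality} \cite{Tal}, applied given $U$. There is a $\tilde W\sim\gamma_t$, independent of $U$ and coupled with $W$, such that $\E\|W-\tilde W\|^2\le t\,D_t(W|U)$.

\item[(T2)] {\em Contraction.} For $0\le s\le1$ we have $D_1(\sqrt sW+N_{1-s}|U)\le s\,D_1(W|U)$. This is Lieb's form of the entropy power inequality \cite{Lieb} combined with (\ref{eq:D}). In particular, $d(t)/t$ is nondecreasing.

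\item[(T3)] {\em Shifts.} For any jointly distributed $(U,W,u)$ and $s>0$,
\begin{equation*}
D_{t+s}(W+u+N_s|U)\le D_t(W|U)+\frac{\E\|u\|^2}s,\qquad I(U;W+u+N_s|W)\le\frac{\E\|u\|^2}s .
\end{equation*}
Indeed, convexity gives $D_s(u+N_s|U,W)\le\E\|u\|^2/s$. Both bounds follow by the chain rule and data processing.

\item[(T4)] {\em Evolution variational inequality} \cite[Theorems 11.1.4 and 11.2.8]{AGS}. Let $\Phi$ be a nonnegative multiple of $\|x\|^2$ on $\mathbb{R}^{2T}$, and let $\mathcal H(\mu)=\int\Phi\,d\mu-h(\mu)$. Let $\mu_\tau$ solve $\partial_\tau\mu=\Delta\mu+\nabla\cdot(\mu\nabla\Phi)$, with $\mathcal H(\mu_0)$ finite. For every $\mu'$ with $\mathcal H(\mu')$ finite, the map $\tau\mapsto\Wd^2(\mu_\tau,\mu')$ is locally absolutely continuous, and for almost every $\tau$,
\begin{equation*}
\frac12\frac d{d\tau}\Wd^2(\mu_\tau,\mu')\le\mathcal H(\mu')-\mathcal H(\mu_\tau).
\end{equation*}
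\end{itemize}

We also need to compare two points of a Brownian bridge.

\begin{lemma}\label{lem:bridge}
Let $0<t<v$, let $A'$ be a function of $U$, and suppose that $D_v(Z-A'|U)$ is finite. For a random vector $\zeta$, let
\begin{equation*}
J=A'+\tfrac tv(Z-A')+\zeta+N_{t(1-t/v)} .
\end{equation*}
Then there is a $\delta$ with $0\le\delta\le\E\|\zeta\|^2/(t(1-t/v))$ such that
\begin{align}
\cE_v(Z)&=\cE_t(J)+I(U;Z|J)+D(J|Z)-\delta,\label{eq:br1}\\
I(U;Z|J)&\le D_v(Z-A'|U)+\delta .\label{eq:br2}
\end{align}
Here $D(J|Z)$ is the conditional divergence from the law that $J$ would have given $Z$ if $J\sim\gamma_{q+t}$ and $Z=J+N_{v-t}$.
\end{lemma}

\begin{IEEEproof}
Given $U$, use the reference law under which $J-A'\sim\gamma_t$ and $Z=J+N_{v-t}$. Let $\delta$ be the conditional divergence of $J$ given $(Z,U)$ from this reference. The actual conditional law is the reference law with a random shift $\zeta$, so convexity gives the bound on $\delta$. Expanding the joint divergence of $(J,Z)$ in both orders, with and without $U$, gives
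\begin{align*}
D_t(J-A'|U)+D_{v-t}(Z-J|J,U)&=D_v(Z-A'|U)+\delta,\\
D_{q+t}(J)+D_{v-t}(Z-J|J)&=D_{q+v}(Z)+D(J|Z).
\end{align*}
The second terms on the left differ by $I(U;Z|J)$. Subtracting the two lines gives (\ref{eq:br1}), and the first line gives (\ref{eq:br2}).
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:weak}}\label{app:weak}

Write $J_t^\pm=A'\pm W_t$ and $\cE(t)=\E_\pm\cE_t(J_t^\pm)$.

{\em Step 1: early points of the bridge.} Let $2\le n\le v/2$. The bridge satisfies $W_n=\frac12W_{2n}+N_{n/2}$. By (T1), $\frac12W_{2n}=\tilde W+u$, where $\tilde W\sim\gamma_{n/2}$ is independent of $U$ and $\E\|u\|^2\le\frac n2d(2n)$. Since $n/2\ge1$, (T3) and data processing give
\begin{equation*}
D_{q+n}(J_n^\pm)\le D_{q+n/2}(A'\pm\tilde W)+d(2n)\le D_{q+1}(A'+N_1)+d(2n).
\end{equation*}
Therefore
\begin{equation}\label{eq:early}
\cE(n)\ge-d(2n).
\end{equation}
For $n=4$, the same coupling and (T3) give
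\begin{equation}\label{eq:earlyI}
I(A';J_4^\pm|V)\le I(A';A'\pm\tilde W|V)+d(8)=I_V(1/2)+d(8).
\end{equation}

{\em Step 2: proof of part 1.} Apply Lemma \ref{lem:bridge} to $Z_\pm$ and $J_t^\pm$, with $\zeta=-(t/v)\xi$. Then $\delta\le2mt/(v(v-t))$, and (\ref{eq:Fid}) gives
\begin{equation}\label{eq:FE}
F\ge\cE(t)-\frac{2m}{v-t}+\E_\pm\big[\cS(Z_\pm)+I(U;Z_\pm|J_t^\pm)\big].
\end{equation}
The bracket is nonnegative. It is also at least $I_V(1)-I(A';J_t^\pm|V)$, because
\begin{equation*}
I(A';Z_\pm|V)\le I(A';J_t^\pm|V)+I(U;Z_\pm|J_t^\pm).
\end{equation*}
Take $t=4$ and $v\ge16$. By (\ref{eq:S}), (\ref{eq:early}) and (\ref{eq:earlyI}), we get $F\ge-d(8)-m/6+m/2-d(8)$. This is part 1.

{\em Step 3: the balanced case.} We claim that if $v=q\ge128$, then
\begin{equation}\label{eq:core}
d(q/2)\le6\,\cE(q).
\end{equation}
The claim is made for an arbitrary triple $(U,A',W)$ in which $A'$ is a function of $U$ and $d(q)$ is finite. The proof of (\ref{eq:early}) used nothing more.

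Put $P=A'+W$ and $M=A'-W$. Lemma \ref{lem:bridge} with $\zeta=0$, together with (\ref{eq:early}), gives for $n=2$ and $n=8$
\begin{equation}\label{eq:slack}
\E_\pm\big[I(U;J_q^\pm|J_n^\pm)+D(J_n^\pm|J_q^\pm)\big]\le\cE(q)+d(2n).
\end{equation}
Now
\begin{equation*}
J_2^+=\frac{1+2/q}2P+\frac{1-2/q}2\big(M+N_{8/(1-2/q)}\big).
\end{equation*}
The first term is the reference mean of $J_2^+$ given $P$, and $8/(1-2/q)\le10$. Hence $D(J_2^+|P)\ge D_{2q+10}(M+N_{10}|P)$. Likewise $D(J_2^-|M)\ge D_{2q+10}(P+N_{10}|M)$.

Let $\Lambda$ be the divergence of $(P+N_{10},M+N_{10})$ from $\gamma_{2q+10}\times\gamma_{2q+10}$. Conditioning cannot decrease the divergence from a fixed law. The chain rule and (\ref{eq:slack}) with $n=2$ therefore give
\begin{equation}\label{eq:Lam}
\Lambda\le2\,\cE(q)+2d(4).
\end{equation}
Taking the half sum and half difference, $\Lambda$ is also the divergence of $(A'+N_5,W+N_5)$ from $\gamma_{q+5}\times\gamma_{q+5}$.

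Each pair $(J_8^\pm,J_{q/2}^\pm)$ can be generated from $(A'+N_5,W+N_5)$ by a linear map followed by independent Gaussian noise. Indeed, the required noise covariance is
\begin{equation*}
\begin{pmatrix}8-64/q&4\\4&q/4\end{pmatrix}-5\begin{pmatrix}1+64/q^2&1+4/q\\1+4/q&5/4\end{pmatrix},
\end{equation*}
which is positive definite for $q\ge128$. By data processing and the chain rule,
\begin{equation*}
D_{q/2-8}(J_{q/2}^\pm-J_8^\pm|J_8^\pm)\le\Lambda .
\end{equation*}
Also, $J_{q/2}^\pm$ is a linear function of $(J_8^\pm,J_q^\pm)$ plus independent noise. Hence
\begin{equation*}
d(q/2)-d(8)=D_{q/2-8}(J_{q/2}^\pm-J_8^\pm|J_8^\pm,U)\le I(U;J_q^\pm|J_8^\pm)+\Lambda .
\end{equation*}
Average over the signs, and use (\ref{eq:slack}) with $n=8$, then (\ref{eq:Lam}), then (T2):
\begin{equation*}
d(q/2)\le3\,\cE(q)+d(8)+d(16)+2d(4)\le3\,\cE(q)+\frac{64}qd(q/2).
\end{equation*}
This proves (\ref{eq:core}).

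{\em Step 4: restarting the bridge.} Let $v\ge3q/2$ and $0\le t\le v-3q/2$. Condition on $\Omega=W_t$ and put $W'=W_{t+q}-W_t$. The process $W_{t+s}-W_t$, $0\le s\le q$, is the bridge associated with $W'$. By the chain rule,
\begin{equation*}
D_s(W_{t+s}-W_t|U,\Omega)=d(t+s)-d(t).
\end{equation*}
Apply (\ref{eq:core}) to the conditional law of $(U,A',W')$ and average over $\Omega$:
\begin{equation*}
\frac{d(t+q/2)-d(t)}6\le D_{q+1}(A'+N_1|\Omega)+d(t+q)-d(t)-\E_\pm D_{2q}(A'\pm W'|\Omega).
\end{equation*}
We have $I(A'+N_1;\Omega)\le I(U;\Omega)=d(t)-D_t(\Omega)$. Data processing gives
\begin{equation*}
D_{2q+t}(J_{t+q}^\pm)\le D_t(\Omega)+D_{2q}(A'\pm W'|\Omega).
\end{equation*}
These two facts bound the right side above by $\cE(t+q)$. For $t=0$ this bound is immediate. Since $v-t-q\ge q/2$, (\ref{eq:FE}) now gives
\begin{equation}\label{eq:incr}
d(t+q/2)-d(t)\le6\,(F+4m/q).
\end{equation}

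{\em Step 5: proof of part 2.} Let $n=\lfloor2v/q\rfloor-2\ge1$. Summing (\ref{eq:incr}) over $t=0,q/2,\dots,(n-1)q/2$ gives
\begin{equation*}
d(nq/2)\le6n(F+4m/q).
\end{equation*}
By (T2), $d(8)\le(96/q)(F+4m/q)$. Substituting into part 1 yields
\begin{equation*}
\big(1-2304/q^2\big)\,m\le(3+576/q)\,F .
\end{equation*}
For $q\ge128$ this implies $F\ge0$ and $m\le9F$. Finally, $nq/2\ge v-3q/2$ and $n\le2v/q$, so
\begin{equation*}
d(v-3q/2)\le12(v/q)(1+36/q)F\le16(v/q)F .
\end{equation*}

\section{Proof of Lemma \ref{lem:strong}}\label{app:strong}

We treat the sign $+$. The other sign is identical, with $-S_\theta$ in place of $S_\theta$. For $t>1-\sigma$ define
\begin{equation*}
H_t=\sqrt{1-\sigma}\,S_\theta+N_{t-1+\sigma},\qquad \Xi_t=\xi+H_t,\qquad Z_t^*=A+H_t=A'+\Xi_t .
\end{equation*}
The law of $Z_t^*$ follows the heat flow in $t$, whereas the eavesdropper sees $Z=A+\sqrt vH_1$.

Let $t_0=1-\sigma/2$ and $D^*=D_{t_0}(\Xi_{t_0}|U)$. By (T3) with $s=\sigma/4$,
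\begin{equation}\label{eq:Dstar}
D^*\le\Psi_\theta(\sigma/4)+8m/\sigma .
\end{equation}
For $t\ge t_0$, data processing gives $D_t(\Xi_t|U)\le D^*$. By (T1) there is then a $\tilde W_t\sim\gamma_t$, independent of $U$, with
\begin{equation}\label{eq:cpl}
\E\|\Xi_t-\tilde W_t\|^2\le tD^* .
\end{equation}
Let $Y'=A'+N_1$, which has the law of $Y$. For $v\le1$, (\ref{eq:chain}) and (\ref{eq:F}) give
\begin{equation*}
-F\le\E_\pm\big[I(U;Y')-I(U;Z_\pm)\big].
\end{equation*}
We consider three ranges of $v$.

{\em Case 1: $v\le t_0^2$.} Write $Z=A'+\sqrt v\tilde W_1+u$, where $u=\sqrt v(\Xi_1-\tilde W_1)+(1-\sqrt v)\xi$. Then $\E\|u\|^2\le2D^*+4m$. We may realize $Y'$ as $Z-u+N_{1-v}$. Since $1-v\ge\sigma/2$, (T3) gives
\begin{equation*}
I(U;Y')-I(U;Z)\le I(U;Y'|Z)\le(4D^*+8m)/\sigma .
\end{equation*}

{\em Case 2: $t_0^2<v\le1$.} It suffices to treat $v<1$. Put $t=\sqrt v$. We may realize $tH_1$ as $tH_t+N_{t^2(1-t)}$, so that
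\begin{equation*}
Z=A'+t(Z_t^*-A')+(1-t)\xi+N_{t^2(1-t)} .
\end{equation*}
Thus $Z$ is the point at time $t^2$ of a bridge that ends at $Z_t^*$ at time $t$. Since $t\ge1/2$, (\ref{eq:br2}) gives $I(U;Z_t^*|Z)\le D^*+4m$. Therefore
\begin{equation*}
I(U;Y')-I(U;Z)\le G(t)+D^*+4m,\qquad G(t)\triangleq I(U;Y')-I(U;Z_t^*).
\end{equation*}
We now show that
\begin{equation}\label{eq:K1}
\int_{t_0}^1[G(t)]^+dt\le2D^* .
\end{equation}

Let $\cC(t)$ be the maximum of $\E\langle Z_t^*,Y\rangle$ over all couplings. For $b>0$,
\begin{equation*}
\Wd^2(Z_t^*,bY)=\E\|Z_t^*\|^2+b^2\,\E\|Y\|^2-2b\,\cC(t).
\end{equation*}
Apply (T4) with $\Phi=0$, $d\tau=dt/4$, and $\mu'$ the law of $bY$. For almost every $t$, for all rational $b>0$ and hence for all $b>0$,
\begin{equation*}
2b\,\cC'(t)\ge T+\tfrac12\big[h(Y)-h(Z_t^*)+2T\log b\big].
\end{equation*}
The number $\eta=\E\|\Xi_t\|^2-Tt$ does not depend on $t$. By (\ref{eq:D}), $G(t)\le h(Y)-h(Z_t^*)+T\log t+\eta/t$. Choose $b=\sqrt t$ and integrate from $s\in[t_0,1]$ to $1$:
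\begin{equation}\label{eq:K1a}
\int_s^1\frac{G(t)}{4\sqrt t}\,dt\le\cC(1)-\cC(s)-T(1-\sqrt s)+\frac\eta2\big(s^{-1/2}-1\big).
\end{equation}
Let $\chi=\E\|A'\|^2+\E\langle A',\Xi_t\rangle$, which also does not depend on $t$. Then
\begin{equation*}
\cC(1)\le\tfrac12\big(\E\|Z_1^*\|^2+\E\|Y\|^2\big)=\chi+T+\eta/2 .
\end{equation*}
Realizing $Y$ as $A'+\tilde W_s/\sqrt s$ and using (\ref{eq:cpl}) gives
\begin{equation*}
\cC(s)\ge\chi+\frac{\E\langle\Xi_s,\tilde W_s\rangle}{\sqrt s}\ge\chi+\frac{2Ts+\eta-sD^*}{2\sqrt s} .
\end{equation*}
On substituting into (\ref{eq:K1a}), all terms in $T$ and $\eta$ cancel, and the right side is at most $D^*/2$. The function $G$ is nondecreasing, so the set where it is positive is an interval ending at $1$, or is empty. Taking $s$ to be the left end of this interval proves (\ref{eq:K1}).

{\em Case 3: $1<v<16$.} Put $t=\sqrt v\in(1,4)$. Since $H_t=H_1+N_{t-1}$,
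\begin{equation*}
Z_t^*=A'+\tfrac1t(Z-A')+\big(1-\tfrac1t\big)\xi+N_{t-1} .
\end{equation*}
Now $Z_t^*$ is the point at time $t$ of a bridge that ends at $Z$ at time $t^2$, and $\delta\le m$ in Lemma \ref{lem:bridge}. By (\ref{eq:br1}),
\begin{equation*}
\frac{2m}v-\cE_v(Z)\le\tilde G(t)+3m,\qquad\tilde G(t)\triangleq D_{q+t}(Z_t^*)-D_{q+1}(Y).
\end{equation*}
By (\ref{eq:Fid}), $-F$ is at most the average of the left side over the signs.

The law of $\sqrt{(q+1)/(q+t)}\,Z_t^*$ follows the flow in (T4) with $\Phi=\|x\|^2/(q+1)$ and $d\tau=(q+1)\,dt/(4(q+t))$. Its divergence from $\gamma_{q+1}$ is $D_{q+t}(Z_t^*)$. Taking $\mu'$ to be the law of $Y$, integrating, and using (\ref{eq:cpl}) gives
\begin{equation*}
\int_1^s\frac{q+1}{2(q+t)}\,\tilde G(t)\,dt\le\Wd^2(Z_1^*,Y)\le D^*\qquad(1\le s\le4).
\end{equation*}
The weight is at least $1/4$, and $\tilde G$ is nonincreasing. Stopping the integral where $\tilde G$ ceases to be positive gives $\int_1^4[\tilde G(t)]^+dt\le4D^*$.

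In Cases 2 and 3 we have $dv=2t\,dt\le8\,dt$. Adding the three cases gives $\int_0^{16}[F]^-dv\le K\,\E_\pm(D^*+m)/\sigma$. The lemma follows from (\ref{eq:Dstar}), which holds for both signs.

\section{Proof of the Lower Bound in Theorem \ref{th:fixed}}\label{app:fixed}

Inputs that are i.i.d.\ within a block show that $C_s^{(T)}\ge C_s^{(1)}$, so we take $T=1$. Let $(q,p)$ attain $\RA(\rho)$, and let $\mb S$ be Gaussian AN. Let $V=A$ have density $1+\sin(\omega\,\mathrm{Re}\,x)$ with respect to $\gamma_q$, where $\omega^2=4(k+1)\log\rho$. The perturbation is odd, so this is a probability density and $\E|A|^2=q$. By (\ref{eq:D}),
\begin{equation}\label{eq:ripple}
\cI(V,X)=\RA(\rho)-D_{q+1}(A+N_1)+\E_HD_{q+v}(A+N_v).
\end{equation}

The density of $A+N_v$ with respect to $\gamma_{q+v}$ is $1+f$, where
\begin{equation*}
f(z)=\exp\Big(-\frac{\omega^2qv}{4(q+v)}\Big)\sin\Big(\frac{\omega q\,\mathrm{Re}\,z}{q+v}\Big).
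\end{equation*}
For $|f|\le1$ we have $f^2/3\le(1+f)\log(1+f)-f\le f^2$. Taking $v=1$ gives
\begin{equation*}
D_{q+1}(A+N_1)\le e^{-\omega^2/4}=\rho^{-k-1}.
\end{equation*}
If $v\le1/\omega$ and $\rho$ is large, the squared sine has mean at least $1/4$ under $\gamma_{q+v}$. In that case $D_{q+v}(A+N_v)\ge e^{-\omega/2}/12$.

It remains to bound $\Pr\{v\le1/\omega\}$ from below. The smallest eigenvalue of $\mb B\mb B^\dagger$ is at most $1/[(\mb B\mb B^\dagger)^{-1}]_{11}$, which has the law of $\alpha\Gamma_k$. It is therefore at most $1/p$ with probability at least $cp^{-k}$. Independently, with probability at least $c$, the direction of $\mb a$ has at least half of its energy on the corresponding eigenvector. When both events occur, $v_1\le4$. Independently of these, $\|\mb a\|^2\ge4\omega$ with probability at least $e^{-4\omega/\alpha}$. Hence $\Pr\{v\le1/\omega\}\ge c\rho^{-k}e^{-4\omega/\alpha}$.

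Substituting into (\ref{eq:ripple}) gives
\begin{equation*}
C_s^{(1)}(\rho)-\RA(\rho)\ge c\rho^{-k}e^{-K\sqrt{\log\rho}}-\rho^{-k-1}.
\end{equation*}
For large $\rho$ this is the stated bound, after enlarging $K$.

\end{document}
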